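\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Qab}{{\mathbb Q}^{\rm ab}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The Schur group modulo cyclic cyclotomic algebras]
{The Schur group of a number field modulo cyclic cyclotomic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S(K)$ be the Schur group of a number field $K$ and $CC(K)$ the subgroup generated by cyclic cyclotomic algebras.
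For abelian $K$, Herman, Olteanu and del R\'{\i}o gave a criterion for $S(K)/CC(K)$ to be finite. We determine the
isomorphism type of this quotient for every number field, in terms of a finite Galois group. We also classify the
groups that arise in this way. They include all finite abelian groups.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $K$ is an arbitrary number field, $\Qab$ is the field generated by all roots of unity and
$K_0=K\cap\Qab$. We write $\zeta_n$ for a primitive $n$-th root of unity. A {\it cyclotomic algebra} over $K$ is a
crossed product of an extension $K(\zeta_n)/K$ by a factor set whose values are roots of unity. It is a {\it cyclic
cyclotomic algebra} when that extension is cyclic. By the Brauer--Witt Theorem \cite{Yam}, the classes of cyclotomic
algebras make up the Schur subgroup $S(K)$ of the Brauer group $Br(K)$. The classes of the cyclic ones generate a
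subgroup $CC(K)$ of $S(K)$.

For abelian $K$, the largest local indices attained in $S(K)$ were computed by Janusz \cite{Jan2}, Pendergrass
\cite{Pen} and, in final form, by Herman, Olteanu and del R\'{\i}o \cite{HOR2}. In \cite{HOR1} the last three authors
used these formulas to give a criterion for $CC(K)$ to have finite index in $S(K)$, and they showed that a primary
component of the quotient can be finite and non-trivial. To our knowledge this is the best result so far. Local indices
alone do not give the quotient or its order, because the invariants of a Schur algebra at different primes satisfy
relations. Our aim is to determine $S(K)/CC(K)$ up to isomorphism, and to do so without assuming that $K$ is abelian.

The $p$-primary part $S(K)_p$ vanishes unless $\zeta_p\in K$ \cite{BS}. So we fix a prime $p$ with $\zeta_p\in K$, let
$a$ be the largest integer with $\zeta_{p^a}\in K$, and put $\zeta=\zeta_{p^a}$. Choose a multiple $m$ of $4$ with
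$K_0\subseteq\Q(\zeta_m)$. Let $F=\Q(\zeta_{p^am})$, let $E$ be the normal closure of $KF$ over $\Q$, and set
$$\Gamma=\Gal(E/\Q)\quad\text{and}\quad G=\Gal(F/K_0).$$
The answer depends on an integer $\kappa$ and a finite group $R$.

For $\psi\in\Gamma$ and $n\ge1$ put
$$d(\psi)=\max\{0\le h\le a:\psi(\zeta_{p^h})=\zeta_{p^h}\},\qquad
\Pi_n(\psi)=\zeta\,\psi(\zeta)\cdots\psi^{n-1}(\zeta).$$
We call $n$ {\it admissible} for $\psi$ if $\psi^n$ is the identity on $K$ and $\Pi_n(\psi)=1$. Define $\kappa$ by
$$p^\kappa=\max\big\{\text{order of }\psi^n|_F\text{ in }G/G^{p^{d(\psi)}}\ :\ \psi\in\Gamma,\ n\text{ admissible for }\psi\big\}.$$

For a prime $r$, let $n_r$ be the local degree of $K_0/\Q$ at $r$, and let $\delta_r$ be the greatest common divisor of
the integers $[K_v:\Q_r]/n_r$, where $v$ runs over the places of $K$ above $r$. Thus $\delta_r=1$ if $K$ is abelian. If
$r\mid m$ and $r\equiv1\bmod p^2$, let $\theta_r$ generate the inertia group of $r$ in $G$, let $\phi_r\in G$ be a
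Frobenius automorphism at $r$, and put
$$\omega_r=\frac{\lcm(p^a,n_r\delta_r)}{n_r}\;\theta_r\wedge\phi_r\ \in\ {\textstyle\bigwedge^2}\big(G/G^{p^a}\big).$$
Let $R$ be the subgroup generated by these elements. It does not depend on the choice of the $\theta_r$ and $\phi_r$.
Finally, $X^{(\N)}$ denotes the direct sum of countably infinitely many copies of a group $X$.

\begin{maintheorem}\label{main}
Let $K$ be a number field and $p$ a prime with $\zeta_p\in K$. Then
$$S(K)_p/CC(K)_p\ \cong\ R\ \oplus\ \bigoplus_{k=1}^{\kappa}\,(\Z/p^k\Z)^{(\N)},$$
and $R$ is annihilated by $p^{\kappa+\lfloor a/2\rfloor}$. In particular, $CC(K)_p$ has finite index in $S(K)_p$ if and
only if $\kappa=0$, and then the index is $|R|$.
\end{maintheorem}

\begin{maintheorem}\label{real}
The following are equivalent for an abelian group $X$.
\begin{enumerate}
\item $X\cong S(K)/CC(K)$ for some number field $K$.
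\item $X\cong S(K)/CC(K)$ for some abelian number field $K$.
\item $X\cong A\oplus\bigoplus_{n\mid N}(\Z/n\Z)^{(\N)}$ for a finite abelian group $A$ and an integer $N\ge1$.
\end{enumerate}
\end{maintheorem}

Both $\kappa$ and $R$ are obtained by a finite computation, and no case distinction is needed at $p=2$. When
$\zeta_4\in K$, Theorem~\ref{main} also corrects the criterion of \cite[Theorem~1]{HOR1}, which predicts a finite index
for $K=\Q(\zeta_4,\sqrt5)$ although the index is infinite (Example~\ref{counter}). All our references to \cite{HOR1}
are to its arXiv version.

\section{The subgroup $CC(K)$ and skew pairings}\label{SecPair}

In this section we express $S(K)_p/CC(K)_p$ as a quotient of a group of skew pairings. Such pairings were brought into
the subject by Janusz \cite{Jan2} and are also the main tool of \cite{HOR2}. We use them on the Galois group of the
maximal cyclotomic extension, in the spirit of Riehm's treatment of local fields \cite{Rie}. Brauer groups, cohomology
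groups and character groups are written additively, all homomorphisms are continuous, and $v_p$ is the $p$-adic
valuation.

Put
$$U=\Gal(\Qab/\Q)=\prod_r\Z_r^*\quad\text{and}\quad V=\Gal(\Qab/K_0)=\Gal(K\Qab/K).$$
The factor $\Z_r^*$ is the inertia group of $r$ in $U$. The decomposition group is
$Z_r=\Z_r^*\times\overline{\GEN{\psi_r}}$, where $\psi_r$ has coordinate $1$ at $r$ and coordinate $r$ at every other
prime. We use $d(\psi)$ and $\Pi_n(\psi)$ for any automorphism $\psi$ of a field containing $\zeta$. If
$\psi(\zeta)=\zeta^c$, then $\Pi_n(\psi)=\zeta^{1+c+\dots+c^{n-1}}$. This gives the following facts.
\begin{itemize}
\item[(P1)] If $\Pi_n(\psi)=1$, then $p^{d(\psi)}\mid n$.
\item[(P2)] If $c\equiv1\bmod p$, and $c\equiv1\bmod4$ in case $p=2$, then $\Pi_n(\psi)=1$ if and only if $p^a\mid n$.
\item[(P3)] If $\psi^j(\zeta)=\zeta$, then $\Pi_{ij}(\psi)=\Pi_j(\psi)^i$.
\end{itemize}

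Identify $\GEN\zeta$ with the trivial $V$-module $\Z/p^a\Z$, and let $M=H^2(V,\Z/p^a\Z)$. Each $\alpha\in M$ defines a
class $A_0(\alpha)\in Br(K_0)$, whose image in $Br(K)$ we call $A(\alpha)$. Let $\PP$ be the group of {\it skew
pairings} on $V$, that is, of continuous alternating bilinear maps $V\times V\to\Z/p^a\Z$. There is an exact sequence
\begin{equation}\label{uct}
\Hom(V,\Q/\Z)\xrightarrow{\ \chi\mapsto[\chi]\ }M\xrightarrow{\ \alpha\mapsto\Psi_\alpha\ }\PP\longrightarrow0 .
\end{equation}
Here $\Psi_\alpha(x,y)=\alpha(x,y)-\alpha(y,x)$, and $[\chi]$ is the image of $\chi$ under
$\Hom(V,\Q/\Z)\cong H^2(V,\Z)\to M$. For a finite abelian group in place of $V$, this follows from the universal
coefficient theorem \cite[\S V.6]{Bro}. Taking direct limits gives it for $V$ and for every closed subgroup of $V$. The
class $A([\chi])$ is that of the cyclic algebra $(\chi,\zeta)$.

The first assertion of the next lemma is a reduction of the kind proved in \cite{Jan1}.

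\begin{lemma}\label{gen}
$S(K)_p=\{A(\alpha):\alpha\in M\}$ and $CC(K)_p=\{A([\chi]):\chi\in\Hom(V,\Q/\Z)\}$.
\end{lemma}

\begin{proof}
Let $W$ be the group of roots of unity of $p$-power order. By the Brauer--Witt Theorem, $S(K)_p$ is the image of
$H^2(V,W)$. An element $g\in V$ acts on $W$ through some $c(g)\in\Z_p^*$. As $V$ is abelian and inner automorphisms act
trivially on cohomology, $c(g)-1$ annihilates $H^2(V,W)$. The elements $c(g)-1$ generate the ideal $p^a\Z_p$, so
$p^aH^2(V,W)=0$. The exact sequence $1\to\GEN\zeta\to W\xrightarrow{p^a}W\to1$ now shows that $M\to H^2(V,W)$ is
surjective.

A cyclic cyclotomic algebra has the form $(\chi,\xi)$, where $\chi$ is a character of $V$ and $\xi$ is a root of unity
of $K$. By bilinearity, the $p$-part of its class is $(\chi',\zeta)$ for a multiple $\chi'$ of $\chi$.

Conversely, every character of $V$ extends to $U$, so it is a finite sum of restrictions of characters $\chi_r$ of the
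groups $\Z_r^*$. If $r$ is odd, then $\chi_r|_V$ is a multiple of a faithful character of a cyclic group
$\Gal(K(\zeta_{r^k})/K)$, and so $(\chi_r,\zeta)\in CC(K)$. The same holds for a character of $(\Z/4\Z)^*$. Finally,
$\chi_2$ is the sum of such a character and a character $\chi'$ of $\Z_2^*/\{\pm1\}\cong\Z_2$. The latter is divisible
by $p^a$, so $(\chi',\zeta)=0$.
\end{proof}

Next we recall some local facts. For $r$ a prime or $\infty$, fix a completion $k_r$ of $K_0$ above $r$, and let
$z_r(\alpha)\in\Q/\Z$ be the invariant of $A_0(\alpha)$ over $k_r$. Define $\delta_\infty$ as in the introduction, with
$\Q_\infty=\R$. The invariants of $A_0(\alpha)$ at the places above $r$ all have the same order \cite{Ben}; indeed, each
element of $U$ acts on $M$ as multiplication by a unit. Since extension of scalars multiplies invariants by local
degrees, the Hasse principle gives
\begin{equation}\label{hasse}
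A(\alpha)=0\quad\Longleftrightarrow\quad\delta_rz_r(\alpha)=0\ \text{ for all }r\le\infty .
\end{equation}

If $r$ is a prime, then $z_r(\alpha)$ depends only on the restriction of $\alpha$ to $Z_r\cap V$. By local class field
theory \cite[Chapter XIV]{Ser}, for a character $\chi$ of $Z_r\cap V$ the invariant of $(\chi,\zeta)$ over $k_r$ is
$\chi(\xi_r)$, where
$$\xi_r={\rm N}_{k_r/\Q_r}(\zeta)^{-1}\in\Z_r^*\cap V .$$
If $K_0$ is not real, then $z_\infty=0$. If $K_0$ is real, then $p^a=2$ and $z_\infty([\chi])=\chi(-1)$, where $-1\in U$
is complex conjugation.

For a prime $r$ let $\lambda_r=\lcm(\delta_r,|\xi_r|)$, where $|\xi_r|$ is the order of $\xi_r$. Then $\lambda_rz_r$
vanishes on every $[\chi]$. By (\ref{uct}) it induces a homomorphism
$$y_r:\PP\to\Q/\Z,\qquad y_r(\Psi_\alpha)=\lambda_rz_r(\alpha).$$
For each $\Psi$, almost all the $y_r(\Psi)$ are zero.

\begin{theorem}\label{quot}
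$S(K)_p/CC(K)_p\cong\PP/\bigcap_r\ker y_r$, where $r$ runs over the finite primes.
\end{theorem}

\begin{proof}
By Lemma~\ref{gen} and (\ref{uct}), it suffices to show that $A(\alpha)\in CC(K)$ if and only if
$\lambda_rz_r(\alpha)=0$ for every prime $r$. If $A(\alpha)=A([\chi])$, then (\ref{hasse}) gives
$\lambda_rz_r(\alpha)=\lambda_rz_r([\chi])=0$.

Conversely, suppose that $\lambda_rz_r(\alpha)=0$ for all primes $r$. Then $\delta_rz_r(\alpha)$ is annihilated by
$\lambda_r/\delta_r$, which is the order of $\xi_r^{\delta_r}$. Hence there is a character $\chi_r$ of $\Z_r^*$ with
$\chi_r(\xi_r^{\delta_r})=\delta_rz_r(\alpha)$, and we may take $\chi_r=0$ for almost all $r$. After subtracting
$[\sum_r\chi_r]$ from $\alpha$, we may assume that $\delta_rz_r(\alpha)=0$ for all primes $r$. If also
$\delta_\infty z_\infty(\alpha)=0$, then $A(\alpha)=0$ and we are done.

Otherwise $K_0$ is real, $p^a=2$, $z_\infty(\alpha)=1/2$, and $\xi_r=(-1)^{n_r}$ for every prime $r$. Suppose that
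$n_r\delta_r$ is even for some prime $r$, and take a character $\chi$ of $\Z_r^*$ with $\chi(-1)=1/2$. Then
$z_\infty([\chi])=1/2$, while $\delta_\ell z_\ell([\chi])=0$ for every prime $\ell$. So $A(\alpha)=A([\chi])$ by
(\ref{hasse}).

It remains to exclude the possibility that all the $n_r\delta_r$ are odd. In that case $[K_0:\Q]$ is odd, because every
element of $\Gal(K_0/\Q)$ is a Frobenius automorphism. Moreover, $A_0(\alpha)$ has invariant $0$ at the finite places
and $1/2$ at each of the $[K_0:\Q]$ real places. This contradicts the reciprocity law.
\end{proof}

Now let $r\equiv1\bmod p$ be a prime, and let $e_r$ and $f_r$ be its ramification index and residue degree in $K_0$.
Choose a topological generator $\gamma_r$ of $\Z_r^*$, and put
$$\theta_r=\gamma_r^{e_r},\qquad\phi_r=\psi_r^{f_r}\gamma_r^{x_r},$$
where the integer $x_r$ is chosen so that $\phi_r\in V$. Then
$Z_r\cap V=\overline{\GEN{\theta_r}}\times\overline{\GEN{\phi_r}}$ and $\overline{\GEN{\phi_r}}\cong\widehat\Z$. The
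images of $\theta_r$ and $\phi_r$ in $G$ may serve as the elements so named in the introduction. The $p$-part of
$\Z_r^*$ has order $p^{v_p(r-1)}$ and $d(\psi_r)=\min\{a,v_p(r-1)\}$, so
\begin{equation}\label{kill}
\Psi(\theta_r,h)=0\quad\text{for all }\Psi\in\PP\text{ and }h\in V^{p^{d(\psi_r)}}.
\end{equation}

\begin{lemma}\label{tame}
Let $r$ be a prime.
\begin{enumerate}
\item If $r\not\equiv1\bmod p$, then $y_r=0$, except possibly when $r=p^a=2$.
\item If $r\equiv1\bmod p$, then $y_r(\Psi)$ and $\lambda_r\Psi(\theta_r,\phi_r)$ have the same order for every
$\Psi\in\PP$.
\item If $r\equiv1\bmod p$, then $t_r=n_r\lambda_r$ is the least positive multiple $t$ of $n_r\delta_r$ with
$\Pi_t(\psi_r)=1$. If $r\equiv1\bmod p^2$, then $t_r=\lcm(p^a,n_r\delta_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If $r\ne p$, then the pro-$p$ part of $Z_r\cap V$ is procyclic, so every skew pairing vanishes on it. Thus every
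$\alpha$ restricts to a class $[\chi]$ on $Z_r\cap V$, and $\lambda_rz_r(\alpha)=0$. For $r=p$ we use the following
classical result \cite[Chapters 4 and 5]{Yam}. If $k$ is a finite extension of $\Q_p$, then the order of $S(k)$ divides
$p-1$ when $p$ is odd, and $S(k)=0$ when $p=2$ and $\zeta_4\in k$. Hence $z_p=0$ unless $p^a=2$.

(2). Write $\Psi=\Psi_\alpha$. Define $\chi_1,\chi_2:Z_r\cap V\to\Z/p^a\Z$ by $\chi_1=\Psi(-,\phi_r)$,
$\chi_2(\theta_r)=0$ and $\chi_2(\phi_r)=1$. The cup product $\chi_1\cup\chi_2$ has the same skew pairing as the
restriction of $\alpha$ to $Z_r\cap V$. So the two differ by a class $[\chi]$, whose invariant is annihilated by
$\lambda_r$.

Let $x\in k_r^*$ correspond to $\chi_1$ under Kummer theory, and let ${\rm ord}$ be the normalized valuation of $k_r$.
Since $\chi_2$ is unramified of order $p^a$, the invariant of $\chi_1\cup\chi_2$ is $\pm{\rm ord}(x)/p^a$. As $r\neq p$,
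its order is the ramification index of $k_r(x^{1/p^a})/k_r$. This is the order of
$\chi_1(\theta_r)=\Psi(\theta_r,\phi_r)$.

(3). We have ${\rm N}_{k_r/\Q_r}(\zeta)=\Pi_{f_r}(\psi_r)^{e_r}$. By (P3), $\xi_r^j=1$ if and only if
$\Pi_{n_rj}(\psi_r)=1$. This gives the first statement, and the second follows from (P2).
\end{proof}

\section{Examples}

We now illustrate Theorem~\ref{main} on three kinds of fields. Its proof, in the next section, does not rely on these
examples.

\begin{example}\label{counter} {\it $K=\Q(\zeta_4,\sqrt5)$.}

Here $p=2$ and $a=2$, and we take $m=20$. Then $\Gamma=(\Z/16\Z)^*\times(\Z/5\Z)^*$ and $G=\GEN5\times\{\pm1\}$. The
integer $2$ is admissible for $\psi=(-1,2)$, and $d(\psi)=1$. Since $\psi^2=(1,-1)\notin G^2$, we get $\kappa\ge1$. If
$d(\psi)=2$ and $n$ is admissible for $\psi$, then $4\mid n$ and $\psi^n=1$. So $\kappa=1$. Also $2R=0$, because
$\theta_5$ has order $2$ in $G$. Therefore $S(K)/CC(K)\cong(\Z/2\Z)^{(\N)}$.

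One can also see directly that the index is infinite. Let $r\equiv3\bmod20$ be a prime and $v$ a place of $K$ above $r$.
Then $K_v=\Q_r(\zeta_4)$ and $\xi_r=1$, so every element of $CC(K)$ splits at $v$. Write $\Q(\zeta_{20})=K(\sqrt x)$.
The quaternion algebra $(x,r)_K$ is a cup product of two quadratic characters of $V$, so its class lies in $S(K)$. It
does not split at $v$, because $r$ is a uniformizer of $K_v$ and $K_v(\sqrt x)/K_v$ is the unramified quadratic
extension. There are infinitely many such $r$, so finitely many cosets of $CC(K)$ cannot cover $S(K)$.

In the notation of \cite{HOR1}, however, $G/C$ is cyclic, $|B|=2$ and $\nu(\psi)\ge1$ for all $\psi$. Hence $T(\psi)=B$
for all $\psi$, and condition (2) of \cite[Theorem~1]{HOR1} holds. The discrepancy comes from formula (1) of that paper.
It rests on the equality $v_p(r^f-1)=v_p(r-1)+v_p(f)$, which fails when $p=2$, $r\equiv3\bmod4$ and $f$ is even.
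\end{example}

\begin{example}\label{indexp} {\it A quotient of order $p$.}

Let $p$ be odd, and let $q$ and $r$ be primes with $v_p(q-1)=v_p(r-1)=2$ such that $r$ has order $p^2$ modulo $q$. Let
$K$ be generated by $\zeta_{p^2}$ and the subfields of index $p$ in $\Q(\zeta_q)$ and $\Q(\zeta_r)$. In
\cite[Example~4.10]{HOR1} it is shown that $1<[S(K)_p:CC(K)_p]<\infty$. We compute this index.

Take $m=4p^2qr$. The $p$-part of $G$ is $\GEN\sigma\times\GEN{\theta_q}\times\GEN{\theta_r}$, where $\sigma$ generates
$(1+p^2\Z_p)/(1+p^4\Z_p)$ and $\theta_q,\theta_r$ have order $p$. If $d(\psi)\ge1$ and $n$ is admissible for $\psi$, then
$p^2\mid n$, and the $p$-part of $\psi^n$ lies in $\GEN{\sigma^{p^{d(\psi)}}}$. Thus $\kappa=0$. Up to units,
$\omega_r=\theta_r\wedge\psi_r^p=\theta_r\wedge\theta_q$, and $\omega_q=\theta_q\wedge\psi_q^p$ is a multiple of this
element. So the index is exactly $p$.
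\end{example}

\begin{example} {\it The quotient is not determined by $K_0$.}

Let $K$ be a Galois extension of $\Q$ with quaternion group of order $8$ and $K_0=\Q(\sqrt2,\sqrt3)$, such as
$K=\Q\big(\sqrt{(2+\sqrt2)(3+\sqrt3)}\big)$. Here $p^a=2$, so admissible integers are even. If $n$ is admissible for
$\psi$, then $\psi^{n/2}$ has order at most $2$ on $K$ and hence fixes $K_0$. Thus $\kappa=0$. Then $R=0$ because $a=1$,
and so $S(K)=CC(K)$.

For the field $K_0$ itself, take $m=24$. Then $G=\{\pm1,\pm25\}\le(\Z/48\Z)^*$ and $G^2=1$. The integer $2$ is admissible
for $\psi=5$ and $\psi^2\ne1$, so $S(K_0)/CC(K_0)\cong(\Z/2\Z)^{(\N)}$.
\end{example}

\section{Structure of $S(K)_p/CC(K)_p$}

In this section we prove Theorem~\ref{main}. Let $Q=\PP/\bigcap_r\ker y_r$ be the group of Theorem~\ref{quot}. We shall
show that $p^\kappa Q\cong p^\kappa R$, and that the unramified primes account for infinitely many cyclic summands of
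each of the orders $p,\dots,p^\kappa$.

Write $U=U'\times U''$, where $U'=\prod_{r\mid m}\Z_r^*$ and $U''=\prod_{r\nmid m}\Z_r^*$. Then $V=V'\times U''$ with
$V'=V\cap U'$. Since $m$ is divisible by $4$ and by $p$, the kernel of the surjection $V'\to G$ consists of the
$p^a$-th powers of the elements of $\prod_{r\mid m}(1+m\Z_r)\subseteq V'$. Hence
\begin{equation}\label{fin}
V'/(V')^{p^d}=G/G^{p^d}\qquad(0\le d\le a).
\end{equation}
If $g\in U$, $g^n\in V$ and $\Pi_n(g)=1$, then by (P1) the $U''$-component of $g^n$ is a $p^{d(g)}$-th power in $U''$.
Consequently
\begin{equation}\label{same}
g^n\text{ has the same order in }V/V^{p^{d(g)}}\text{ as in }G/G^{p^{d(g)}}.
\end{equation}

\begin{lemma}\label{lift}
Let $r$ be a prime, and let $g\in Z_r$ and $j\ge1$ satisfy $g^j\in V$. If $n$ is a positive multiple of $j\delta_r$ with
$\Pi_n(g)=1$, then $g^{np^\kappa}\in V^{p^{d(g)}}$.
\end{lemma}

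\begin{proof}
We may assume that $d(g)\ge1$. Then the prime-to-$p$ part of $g$ fixes $\zeta$, and its $n$-th power is a $p^a$-th power
in $V$. So we may also assume that $g$ lies in the pro-$p$ part of $Z_r$.

Let $s=v_p(\delta_r)$, and choose a place $v$ of $K$ above $r$ with $v_p([K_v:\Q_r]/n_r)=s$. Extend $v$ to
$\overline\Q$, and let $D_K\subseteq D_0\subseteq D$ be its decomposition groups over $K$, $K_0$ and $\Q$. Choose Sylow
pro-$p$ subgroups $P_K\subseteq P_0\subseteq P$ of these groups. Then $P\cap D_0=P_0$ and $[P_0:P_K]=p^s$. Moreover, $P$
maps onto the pro-$p$ part of $Z_r$.

Lift $g$ to $\psi\in P$, so that $\psi^j\in P_0$. Every cycle of $\psi^j$ on the $p^s$ cosets of $P_K$ in $P_0$ has
$p$-power length, so $\psi^{jp^s}\in P_K$. Therefore $n$ is admissible for $\psi|_E$. The lemma now follows from
(\ref{same}) and the definition of $\kappa$.
\end{proof}

By (\ref{fin}), the restriction of $\Psi\in\PP$ to $V'$ defines a homomorphism
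$\overline\Psi:\bigwedge^2(G/G^{p^a})\to\Z/p^a\Z$. Every such homomorphism arises in this way, because $V'$ is a direct
factor of $V$.

\begin{lemma}\label{top}
Let $r$ be a prime.
\begin{enumerate}
\item $p^\kappa y_r=0$ unless $r\mid m$ and $r\equiv1\bmod p^2$.
\item If $r\mid m$ and $r\equiv1\bmod p^2$, then $p^\kappa y_r(\Psi)=0$ if and only if
$\overline\Psi(p^\kappa\omega_r)=0$.
\item $p^{\kappa+\lfloor a/2\rfloor}y_r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $r\not\equiv1\bmod p$. We must show that $p^\kappa y_r=0$. By Lemma~\ref{tame}(1) we may assume that
$r=p^a=2$. Since then $2y_2=0$, we may also assume that $\kappa=0$ and that $\lambda_2$ is odd. This means that
$\delta_2$ is odd and $\xi_2=1$, so $n_2$ is even.

If $g\in Z_2$ and $g^2\in V$, then Lemma~\ref{lift} gives $g^{2\delta_2}\in V^2$, and hence $g^2\in V^2$. It follows that,
for every homomorphism $\chi:V\to\Z/2\Z$, the restriction of $\chi$ to $Z_2\cap V$ extends to a homomorphism
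$Z_2\to\Z/2\Z$. So if $\chi$ and $\chi'$ are two such homomorphisms, the class of $\chi\cup\chi'$ in $Br(k_2)$ comes from
an element of order at most $2$ in $Br(\Q_2)$. This class is zero because $n_2$ is even. The pairings
$\Psi_{\chi\cup\chi'}$ generate $\PP$, so $y_2=0$.

Now suppose that $r\equiv1\bmod p$. We write $e$, $f$, $\theta$, $\phi$ for $e_r$, $f_r$, $\theta_r$, $\phi_r$. From
$\phi^e=\psi_r^{n_r}\theta^{x_r}$ we get $\psi_r^{n_r}\in V$ and
$$e\lambda_r\Psi(\theta,\phi)=\Psi(\theta,\psi_r^{t_r}).$$
By Lemma~\ref{tame}(3), we can apply Lemma~\ref{lift} with $g=\psi_r$, $j=n_r$ and $n=t_r$. Together with (\ref{kill})
and Lemma~\ref{tame}(2), it gives
\begin{equation}\label{b1}
p^{\kappa+v_p(e)}y_r=0 .
\end{equation}
So $p^\kappa y_r\ne0$ forces $p\mid e$, and it also forces the $p$-part of $\theta=\gamma_r^e$ to be non-trivial. Then
$r\mid m$ and $p^2\mid r-1$. This proves (1).

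For the rest of the proof let $r\mid m$ and $r\equiv1\bmod p^2$. Apply Lemma~\ref{lift} with $g=\gamma_r$, $j=e$ and
$n=\lcm(p^a,e\delta_r)$. As $\gamma_r$ fixes $\zeta$, we obtain
\begin{equation}\label{b2}
\theta^{p^\kappa n/e}\in V^{p^a}.
\end{equation}
The integer $n/e$ divides $p^{\max\{0,a-v_p(e)\}}\lambda_r$, so $p^{\kappa+\max\{0,a-v_p(e)\}}y_r=0$. Combining this with
(\ref{b1}) proves (3).

By Lemma~\ref{tame}(3), $n$ divides $t_r=ef\lambda_r$. So (\ref{b2}) gives $\theta^{p^\kappa f\lambda_r}\in V^{p^a}$. The
$U''$-component of $\phi$ is $h^f$, where $h\in V$ is the $U''$-component of $\psi_r$, and
$$p^\kappa\lambda_r\Psi(\theta,h^f)=\Psi(\theta^{p^\kappa f\lambda_r},h)=0 .$$
Since $\theta\in V'$ and $\lambda_r=\lcm(p^a,n_r\delta_r)/n_r$, we conclude that
$p^\kappa\lambda_r\Psi(\theta,\phi)=\overline\Psi(p^\kappa\omega_r)$. This proves (2).
\end{proof}

The next lemma is a weak form, valid for all $p$ and all $K$, of the independence of unramified primes in Janusz's
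Decomposition Theorem \cite{Jan2}. Its proof also refines the argument of \cite[Theorem~4.3]{HOR1}.

\begin{lemma}\label{bottom}
There is an epimorphism with finite kernel from $Q$ onto a direct sum of cyclic groups in which each of
$\Z/p\Z,\dots,\Z/p^\kappa\Z$ occurs infinitely often.
\end{lemma}

\begin{proof}
For $\psi\in\Gamma$, let $D(\psi)$ be the greatest common divisor of the lengths of the cycles of $\psi$ on the set of
embeddings $K\to E$. Since $K_0/\Q$ is normal, $\psi^{D(\psi)}$ fixes $K_0$. By (P3), the positive multiples $t$ of
$D(\psi)$ with $\Pi_t(\psi)=1$ are the multiples of a single integer $t(\psi)$. Let $p^{k(\psi)}$ be the order of
$\psi^{t(\psi)}|_F$ in $G/G^{p^{d(\psi)}}$.

Let $\pi$ be the finite set of primes that ramify in $E$. It contains the prime divisors of $m$. Let $r\notin\pi$, and
let $\psi\in\Gamma$ be a Frobenius automorphism at $r$. We claim that $y_r(\PP)$ is cyclic of order $p^{k(\psi)}$, and
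that it is generated by the image of a pairing on which $y_\ell$ vanishes for all primes $\ell\notin\pi\cup\{r\}$.

If $r\not\equiv1\bmod p$, then $y_r=0$ and $k(\psi)=0$. So let $r\equiv1\bmod p$ and put $d=d(\psi)$. The cycle lengths
of $\psi$ are the local degrees of $K$ at $r$. Hence $D(\psi)=n_r\delta_r$ and $t(\psi)=t_r$. Let $h$ be the
$V'$-component of $\psi_r^{t_r}$. By (\ref{fin}), $h$ has order $p^{k(\psi)}$ modulo $(V')^{p^d}$. As $e_r=1$, (P1) and
(\ref{kill}) give
$$\lambda_r\Psi(\theta_r,\phi_r)=\Psi(\gamma_r,\psi_r^{t_r})=\Psi(\gamma_r,h),$$
and this element has order at most $p^{k(\psi)}$.

Choose $\chi:V\to V'\to\Z/p^a\Z$ with $p^d\chi=0$ and $\chi(h)$ of order $p^{k(\psi)}$. Let
$\iota:V\to\Z_r^*\to\Z/p^d\Z$ send $\gamma_r$ to $1$. The pairing $\Psi(x,y)=\iota(x)\chi(y)-\iota(y)\chi(x)$ satisfies
$\Psi(\gamma_r,h)=\chi(h)$, and $\Psi(\Z_\ell^*,V)=0$ for every prime $\ell\nmid mr$. By Lemma~\ref{tame}, the claim
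follows.

Thus $(y_r)_{r\notin\pi}$ maps $Q$ onto $\bigoplus_{r\notin\pi}y_r(\PP)$. Its kernel embeds in the finite group
$\bigoplus_{r\in\pi}y_r(\PP)$. By Chebotarev's Theorem, it remains to show that $k(\psi)$ takes each of the values
$1,\dots,\kappa$.

An integer that is admissible for $\psi$ is a multiple of $D(\psi)$, and hence of $t(\psi)$. So $k(\psi)\ge\kappa$ for
some $\psi$. If $k(\psi)\le1$, there is nothing more to prove. Otherwise $d(\psi)\ge2$, and (P2) gives
$t(\tau)=\lcm(p^a,D(\tau))$ for every power $\tau$ of $\psi$. Since $D(\tau^p)$ divides $D(\tau)$, it follows that
$t(\tau^p)$ divides $t(\tau)$. Hence $(\tau^{t(\tau)})^p$ is a power of $(\tau^p)^{t(\tau^p)}$. As
$d(\tau^p)\ge d(\tau)$, we deduce that $k(\tau^p)\ge k(\tau)-1$. For large $i$ the order of $\psi^{p^i}$ is prime to $p$,
and then $k(\psi^{p^i})=0$. So the sequence $k(\psi^{p^i})$ passes through every value between $0$ and $k(\psi)$.
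\end{proof}

\noindent{\sc Proof of Theorem~\ref{main}.}
By Theorem~\ref{quot}, we have to determine $Q$. The map $\Psi\mapsto\overline\Psi|_{p^\kappa R}$ sends $\PP$ onto
$\Hom(p^\kappa R,\Z/p^a\Z)$, because $\Z/p^a\Z$ is injective as a module over itself. By Lemma~\ref{top}(1) and (2), its
kernel is $\{\Psi:p^\kappa\Psi\in\bigcap_r\ker y_r\}$. Therefore
$$p^\kappa Q\cong\Hom(p^\kappa R,\Z/p^a\Z)\cong p^\kappa R .$$
With Lemma~\ref{top}(3), this shows that $p^{\kappa+\lfloor a/2\rfloor}R=0$.

The group $Q$ is countable and of finite exponent. So it is a direct sum of cyclic groups, and the number $u_k$ of
summands of order $p^k$ is an invariant of $Q$ \cite[\S17]{Fuc}. The isomorphism $p^\kappa Q\cong p^\kappa R$ shows that,
for $k>\kappa$, $u_k$ equals the number of summands of order $p^k$ in $R$.

The kernel $J$ in Lemma~\ref{bottom} lies in the sum $Q_1$ of finitely many of the cyclic summands of $Q$. Writing
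$Q=Q_1\oplus Q_2$, we have $Q/J\cong Q_1/J\oplus Q_2$ with $Q_1/J$ finite. Hence $u_k$ is countably infinite for
$1\le k\le\kappa$. The group in the statement has the same invariants. \hfill$\square$

\medskip
We record two consequences. The first is immediate from the bound on the exponent of $R$.

\begin{corollary}\label{square}
If $S(K)_p/CC(K)_p$ is finite of exponent $n$, then $\zeta_{n^2}\in K$.
\end{corollary}

The second explains why the field of Example~\ref{indexp} has to contain $\zeta_{p^2}$.

\begin{corollary}
Suppose that $\zeta_p\in K$ and $\zeta_{p^2}\notin K$. Then $S(K)_p/CC(K)_p$ is either trivial or isomorphic to
$(\Z/p\Z)^{(\N)}$. If $K$ is abelian, it is trivial if and only if every element of order $p$ in $\Gal(K/\Q)$ extends to
an automorphism of order $p$ of $\Qab$.
\end{corollary}

\begin{proof}
We have $a=1$, so $\kappa\le1$ and $p^\kappa R=0$. This gives the first statement.

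Let $K$ be abelian. Only the elements $g\in U$ that fix $\zeta$ contribute to $\kappa$, and for these $n$ is admissible
if and only if $p\mid n$ and $g^n\in V$. Moreover, any $g$ with $g^p\in V$ fixes $\zeta$. So, by (\ref{same}),
$\kappa=0$ if and only if $V\cap U^p=V^p$. This equality says that every coset of order $p$ in $U/V$ contains an element
of order $p$.
\end{proof}

\section{The groups that occur as $S(K)/CC(K)$}

In this section we prove Theorem~\ref{real}. Each cyclic factor of $A$ will come from a pair of primes, as in
Example~\ref{indexp}. The idea of using such a pair is taken from \cite[Example~4.10]{HOR1}. We add one prime to
prescribe $\kappa$, and some primes congruent to $3$ modulo $4$ to prevent the behaviour seen in Example~\ref{counter}.

\medskip
\noindent{\sc Proof of Theorem~\ref{real}.}
Clearly (2) implies (1). Since $K$ has only finitely many roots of unity, Theorem~\ref{main} shows that (1) implies (3),
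with $N$ the product of the numbers $p^\kappa$.

Assume (3), and write $A=\bigoplus_{i=1}^s\Z/c_i\Z$. Let $e$ be a positive common multiple of $4,N,4c_1,\dots,4c_s$. Put
$w=e^2$ and $u_i=e/(2c_i)$, so that each $u_i$ is even.

\smallskip
{\it The primes.} Choose a prime $r_0>w+1$ with $r_0\equiv1+wN\bmod w^2N$, and distinct primes
$\ell_1,\dots,\ell_{2s}\equiv-1\bmod w$. We claim that there are further distinct primes $r_1,\dots,r_{2s}$, with
topological generators $\gamma_j$ of $\Z_{r_j}^*$, such that for $1\le j<k\le2s$ and $1\le h\le 2s$:
\begin{itemize}
\item[(a)] $r_h\equiv1+w\bmod w^2$ and $r_h\equiv1\bmod r_0\ell_1\cdots\ell_{2s}$;
\item[(b)] $r_k\equiv\gamma_j^{u_i}\bmod r_j$ if $(j,k)=(2i-1,2i)$, and $r_k\equiv1\bmod r_j$ for all other pairs;
\item[(c)] $r_j$ is a $w$-th power modulo $r_k$.
\end{itemize}
Suppose that $r_1,\dots,r_{k-1}$ have been chosen. Conditions (a) and (b) prescribe the Frobenius automorphism $\tau$ of
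$r_k$ in a cyclotomic field $L_1$. Condition (c) holds if $r_k$ splits completely in
$L_2=\Q(\zeta_w,r_1^{1/w},\dots,r_{k-1}^{1/w})$.

The primes $r_j$ are unramified in $\Q(\zeta_w)$, so Kummer theory gives
$T=\Gal(L_2/\Q(\zeta_w))\cong(\Z/w\Z)^{k-1}$. Complex conjugation acts on $T$ by inversion, so $T^2$ lies in the
commutator subgroup of $\Gal(L_2/\Q)$. Therefore
$$L_1\cap L_2\subseteq\Q(\zeta_w,\sqrt{r_1},\dots,\sqrt{r_{k-1}}).$$
The automorphism $\tau$ fixes $\zeta_w$. It also fixes $\sqrt{r_j}\in\Q(\zeta_{r_j})$, because the residues in (b) are
squares. So the conditions are compatible, and Chebotarev's Theorem provides $r_k$.

\smallskip
{\it The field.} We use multiplicative notation for Dirichlet characters. Let $\chi_0$ be a character of order $w$
modulo $r_0$. For $1\le j\le2s$, let $\chi_j$ be a character of order $e$ modulo $r_j$, and let $\epsilon_j$ be the
quadratic character modulo $\ell_j$. Let $K$ be the fixed field of
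$$V=\{g\in U:\ g\equiv1\bmod w,\ \ \chi_0(g)=1,\ \ \chi_j(g)\epsilon_j(g)=1\text{ for }1\le j\le 2s\}.$$
The projection of $V$ to $\Z_q^*$ is $1+w\Z_q$ if $q\mid w$, and it is non-trivial modulo $q$ for every other prime $q$.
So $K$ contains exactly $w$ roots of unity. Take $m=wr_0\prod_{j=1}^{2s}r_j\ell_j$.

Fix a prime $p\mid w$, so that $a=2v_p(e)\ge2$. From now on we replace every element of $U$ by its pro-$p$ part, and we
write $n_{(p)}$ for the $p$-part of an integer $n$. The pro-$p$ part of $V'$ is
$$B\times B_0\times\GEN{\eta_1}\times\dots\times\GEN{\eta_{2s}}.$$
Here $B=1+p^a\Z_p$, and $B_0\subseteq\Z_{r_0}^*$ is cyclic of order $N_{(p)}$. To describe the $\eta_j$, put
$\theta_j=\gamma_j^e$, an element of order $e_{(p)}$. If $p$ is odd, then $\eta_j=\theta_j$. If $p=2$, then
$\eta_j=(\gamma_j^{e/2},-1)\in\Z_{r_j}^*\times\Z_{\ell_j}^*$; this element has order $2e_{(2)}\le2^a$, and
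$\eta_j^2=\theta_j$.

\smallskip
{\it Computation of $\kappa$.} Let $n$ be admissible for $\psi\in U$, with $d=d(\psi)\ge1$, and let $c$ be the
coordinate of $\psi$ at $p$. Then
$$c^n-1=(c-1)(1+c+\dots+c^{n-1})\in p^{d+a}\Z_p,$$
so the $B$-component of $\psi^n$ lies in $B^{p^d}$.

If $p$ is odd or $d\ge2$, then $p^a\mid n$ by (P2), and the $\GEN{\eta_j}$-component of $\psi^n$ is trivial. If $p=2$ and
$d=1$, then $n$ is even. In that case the coordinate of $\psi^n$ at $\ell_j$ is trivial, so its
$\GEN{\eta_j}$-component lies in $\GEN{\eta_j^2}$. In either case only $B_0$ contributes to $\kappa$, and hence
$p^\kappa\le N_{(p)}$.

On the other hand, let $\psi$ generate the $p$-part of $\Z_{r_0}^*$. Then $d(\psi)=a$, the integer $w$ is admissible for
$\psi$, and $\psi^w$ generates $B_0$. Since $N\mid w$, we get $p^\kappa=N_{(p)}$.

\smallskip
{\it Computation of $p^\kappa R$.} If $r\mid w$ and $r\neq p$, then the inertia group of $r$ in $V$ has trivial
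$p$-part. The primes $\ell_j$ are not congruent to $1$ modulo $p^2$. Also $p^\kappa\omega_{r_0}=0$, since
$\theta_{r_0}\in B_0$. So $p^\kappa R$ is generated by the elements $p^\kappa\omega_{r_j}$ with $1\le j\le2s$.

The prime $r_j$ has ramification index $e$ in $K$. Since $\chi_j\epsilon_j$ is trivial on $\psi_{r_j}$, its residue
degree $f$ is the order of the Frobenius element $\psi_{r_j}$ (before taking $p$-parts) modulo $V$, and we may take
$\phi_{r_j}=\psi_{r_j}^f$. By (a), $f$ divides $e$. Thus $ef\mid w$, and up to a $p$-adic unit
$$\omega_{r_j}=\frac{w}{ef}\,\theta_j\wedge\psi_{r_j}^f=\theta_j\wedge\psi_{r_j}^e .$$
The $B$-component of $\psi_{r_j}^e$ lies in $B^e$, so its wedge product with $\theta_j$ is zero. By (a), (b) and (c), all
the other components are trivial, except that $\psi_{r_{2i}}^e$ has the component $\theta_{2i-1}^{u_i}$. Therefore, up to
units,
$$\omega_{r_{2i-1}}=0\quad\text{and}\quad\omega_{r_{2i}}=u_i\,\theta_{2i}\wedge\theta_{2i-1}.$$
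For odd $p$, the element $\omega_{r_{2i}}$ has order $(e/u_i)_{(p)}=(c_i)_{(p)}$. For $p=2$, it equals
$4u_i\,\eta_{2i}\wedge\eta_{2i-1}$, which has order $(2e/4u_i)_{(2)}=(c_i)_{(2)}$. These elements lie in different
direct summands of $\bigwedge^2(G/G^{p^a})$. Hence $p^\kappa R\cong p^\kappa A_p$.

It follows that $R$ and $A_p$ have the same cyclic summands of order greater than $p^\kappa$. By Theorem~\ref{main},
$$S(K)_p/CC(K)_p\cong A_p\oplus\bigoplus_{k=1}^{v_p(N)}(\Z/p^k\Z)^{(\N)}$$
for every $p\mid w$. The remaining primary parts of $S(K)$ and of $X$ are trivial, so $S(K)/CC(K)\cong X$.
\hfill$\square$

\medskip
The construction also shows that Corollary~\ref{square} is sharp for odd $p$. Taking $A=\Z/p^k\Z$, $N=1$ and $e=4p^k$
gives an abelian field $K$ with $a=2k$ for which $S(K)/CC(K)$ is cyclic of order $p^k$.

\end{document}
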